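\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{NL}{Nesting Lemma}
\newtheorem*{ST}{Stretching Theorem}
\newtheorem*{FBT}{Finite Branching Theorem}
\newtheorem*{PCT}{Polynomial Complexity Theorem}
\newtheorem*{LCC}{Linear Complexity Corollary}
\newtheorem*{FRC}{Finite Rank Corollary}
\newtheorem*{theorem}{Theorem}

\def \s {\sigma}
\def \ZZ {\mathbb Z}
\def \MM {\mathcal M}
\def \FF {\mathcal F}
\def \GG {\mathcal G}

\title[Mapping Class Groups of Minimal Sets]{The Mapping Class Group of a
Minimal Set of Polynomial Complexity is Amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10; Secondary 43A07, 03E15}

\keywords{Symbolic minimal set, mapping class group, substitution,
amenable, topologically conjugate}


\begin{document}

\begin{abstract}
We show that the mapping class group of a symbolic minimal set is
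amenable if the complexity is polynomial, and virtually cyclic if the
complexity is linear. This answers a question of Boyle and Chuysurichay
for minimal sets. We also show that topological conjugacy of symbolic
minimal sets of zero entropy is an amenable equivalence relation.
\end{abstract}

\maketitle

\section*{Introduction}

The substitution
$$0\mapsto 01,\qquad 1\mapsto 10$$
carries the Morse minimal set onto a proper clopen subset of itself, and
carries the shift to the first return map of that subset. It is a
symmetry of the Morse minimal set, but it is not an automorphism, because
it changes lengths. Symmetries of this more general kind form the mapping
class group.

Throughout, $(X,\s)$ is an infinite symbolic minimal set, i.e.\ an
infinite minimal subshift on a finite alphabet. We write $x[a,b)$ for the
block $x_a\dots x_{b-1}$ and call $x[0,\infty)$ a {\em ray}. No ray of
$X$ is eventually periodic. The {\em complexity} $p(n)=p_X(n)$ is the
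number of $n$-blocks of~$X$.

For a nonempty clopen set $U\subseteq X$, let $\s_U$ be the first return
map. If $x\in U$ first returns at time $t$, then $x[0,t)$ is the
{\em return block\/} of~$x$ (see \cite{Du}). Every point of $U$ is the
concatenation of the return blocks along its $\s_U$-orbit, so $(U,\s_U)$
is again a symbolic minimal set, with the return blocks as letters.
A {\em flow code\/} is a topological conjugacy
$$\varphi:(C,\s_C)\to(D,\s_D),$$
where $C$ and $D$ are nonempty clopen subsets of~$X$. It induces a
permutation of the set of $\s$-orbits.

The {\em mapping class group\/} $\MM(X)$ is the group of isotopy classes
of orientation-preserving homeomorphisms of the suspension of $X$. Every
class comes from a flow code (\cite{PS75}; \cite[Theorem~4.1]{BCE}), and
a class that fixes every orbit is trivial \cite[\S3]{SY}. We may
therefore regard $\MM(X)$ as the group of permutations of the orbits that
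are induced by flow codes. It contains the automorphism group of $X$
modulo the shift.

Low complexity is known to restrict the automorphism group. For example,
V.~Cyr and B.~Kra \cite{CK} proved that this group is amenable for a
minimal set of polynomial complexity. M.~Boyle and S.~Chuysurichay
\cite[Question~3.9]{BC} asked whether low complexity restricts the
mapping class group in a similar way. In this article we show that for
minimal sets it does:
\begin{align*}
\liminf_{n\to\infty}\frac{\log p(n)}{\log n}<\infty
 &\quad\Longrightarrow\quad \MM(X)\text{ is amenable},\\
\liminf_{n\to\infty}\frac{p(n)}{n}<\infty
 &\quad\Longrightarrow\quad \MM(X)\text{ is virtually cyclic}.
\end{align*}

We use two ideas from the characterization of the Morse minimal set by
E.~Coven, M.~Keane, and M.~LeMasurier \cite{CKL}. The first is that a
local rule, applied to long blocks whose surroundings are known, simply
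replaces one block by another. The second is that a minimal set that is
conjugate to a proper part of itself comes from a substitution. The
second idea deals with a difficulty that does not arise for automorphisms:
a product of $t$ flow codes may stretch blocks by a factor exponential
in~$t$. We prove, with no assumption on complexity, that this happens only
for substitutions. In the last section we apply the first idea to the
classification of minimal sets of zero entropy.

\section*{Stretching and Substitutions}

In this section we bound the stretching of products of flow codes. Call
$X$ {\em substitutive\/} if some $(U,\s_U)$ is topologically conjugate to
the minimal set of a primitive substitution, not necessarily of constant
length. We quote two results.

\smallskip
\noindent (A) (F.~Durand, N.~Ormes, and S.~Petite \cite{DOP}.) {\em An
infinite symbolic minimal set that is topologically conjugate to its first
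return map on a proper clopen subset is topologically conjugate to the
minimal set of a primitive substitution.}

\smallskip
\noindent (B) (S.~Schmieding and K.~Yang \cite[Theorem~1.1]{SY}.) {\em The
mapping class group of an infinite minimal set generated by a primitive
substitution has a finite normal subgroup with quotient~$\ZZ$.}

\smallskip
\noindent The constant length form of (A) is the last theorem of
\cite{CKL}. Since $(U,\s_U)$ and $(X,\s)$ have the same mapping class
group, the conclusion of (B) holds for every substitutive~$X$.

It is convenient to replace flow codes by maps defined on all of $X$.
A {\em rule\/} is a local homeomorphism $F:X\to X$ such that
$$F(\s x)=\s^{c(x)}F(x)$$
for a continuous function $c:X\to\{0,1,2,\dots\}$, and such that the
induced map on orbits is a bijection. Powers of $\s$ are rules, and so are
compositions of rules. Define $F_x:\ZZ\to\ZZ$ by
$$F(\s^ix)=\s^{F_x(i)}F(x).$$
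Then $F_x$ is nondecreasing, $F_x(0)=0$, and
$(GF)_x=G_{F(x)}\circ F_x$. We think of $F$ as replacing the letter $x_i$
by the block $F(x)[F_x(i),F_x(i+1))$, which may be empty.

Say that $F$ has {\em size at most $r$} if for every $x\in X$,

\smallskip
\noindent (i) $F_x(1)\le r$,
\newline\noindent (ii) $F_x(r)\ge1$,
\newline\noindent (iii) the block replacing $x_0$ depends only on
$x_{-r}\dots x_r$.

\smallskip
\noindent By compactness and minimality, this holds for all large $r$.
For large $r$, $F$ is also one-to-one on every set of points that agree
on $[-r,r]$. Condition (iii) has the following consequence.

\smallskip
\noindent (L) {\em If $a\le0\le b$ and $x,y$ agree on $[a-r,b+r)$, then
$F_x=F_y$ on $[a,b]$, and $F(x),F(y)$ agree on $[F_x(a),F_x(b))$.}

\smallskip
A flow code $\varphi:C\to D$ determines the {\em basic rule}
$$F(x):=\varphi(\s^{e(x)}x),\qquad e(x):=\min\{i\ge0:\s^ix\in C\}.$$
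Here $c(x)=0$ off $C$, and for $x\in C$, $c(x)$ is the return time of
$\varphi(x)$ to $D$. The maps $F$ and $\varphi$ permute the orbits in the
same way. If $\bar F$ is the basic rule of $\varphi^{-1}$, then
$\bar FF(x)=\s^{e(x)}x$. For a product $F=F_t\cdots F_1$ of basic rules,
put $\bar F:=\bar F_1\cdots\bar F_t$ and define $e_F$ by
$\bar FF(x)=\s^{e_F(x)}x$. Then
\begin{equation}\tag{E}
(\bar FF)_x(i)=i+e_F(\s^ix)-e_F(x).
\end{equation}

\begin{NL}
Suppose that $X$ is not substitutive. Let $F$ be a rule that is one-to-one
on a nonempty clopen set $U$ and maps $U$ into itself. Then $F(U)=U$, and
$F$ restricts to an automorphism of $(U,\s_U)$.
\end{NL}

\begin{proof}
The set $V:=F(U)$ is clopen and $F:U\to V$ is a homeomorphism. Let
$x\in U$. Since $F$ permutes the orbits, the points of $V$ on the orbit of
$F(x)$ are exactly the images of the points of $U$ on the orbit of~$x$.
Since $F_x$ is nondecreasing, they occur in the same order. Thus $F$ is a
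topological conjugacy of $(U,\s_U)$ onto $(V,\s_V)$. If $V\ne U$, then
(A), applied to $(U,\s_U)$, shows that $X$ is substitutive.
\end{proof}

Let $v=w u w'$ be a block of $X$. We say that $u$ {\em forces\/} $v$ if
every appearance of $u$ in a point of $X$ is preceded by $w$ and followed
by $w'$. A block $u$ forces only finitely many blocks. Otherwise it would
determine everything on one side of it, and since $u$ appears again on
that side, this half-infinite sequence would be periodic.

\begin{ST}
Suppose that $X$ is not substitutive, and let $\FF$ be a finite set of
basic rules closed under $F\mapsto\bar F$. Let $\rho(t)$ be the least
positive integer such that every product $F$ of at most $t$ members of
$\FF$ has size at most $\rho(t)$ and satisfies $0\le e_F\le\rho(t)$. Then
$$\lim_{t\to\infty}\frac{\log\rho(t)}{t}=0.$$
\end{ST}

\begin{proof}
(1) We first show that for every finite set $\GG$ of rules there is a
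constant $R$ such that a product of $t$ members of $\GG$ replaces each
letter by a block of length at most $3^tR$. The point is that the base~3
does not depend on~$\GG$.

Choose $K$ so that every member of $\GG$ has size at most $K$ and is
one-to-one on every set of points that agree on $[-K,K]$. Call a block or
an interval {\em short\/} if its length is at most $2K^2$. Choose
$R\ge 2K^2$ so that every block of $X$ longer than $R$ contains all the
short blocks of $X$ and is forced by none of them.

Fix $x^0\in X$ and $F_1,F_2,\ldots\in\GG$, and put
$$x^l:=F_l(x^{l-1}),\qquad f_l:=(F_l)_{x^{l-1}}.$$
The {\em image\/} of an interval $[a,b)$ of places in $x^{l-1}$ is the
interval $[f_l(a),f_l(b))$ of places in $x^l$. If $b-a>2K$, the
{\em core\/} of $[a,b)$ is $[a+K,b-K)$. Call an interval {\em tracked\/}
if it is obtained from a short interval, in the same or an earlier $x^l$,
by passing zero or more times to the image of the core.

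We claim that tracked intervals have length at most $R$. Suppose not.
After renumbering, there are intervals $I_l$ in $x^l$, $0\le l\le m$, such
that $I_0$ is short, $I_l$ is the image of the core of $I_{l-1}$, and
$I_m$ is longer than~$R$. Choose $j_m\in I_m$. Going backward, let
$j_{l-1}$ be the place in the core of $I_{l-1}$ whose image contains
$j_l$. Put
\begin{align*}
U_l&:=\{y\in X: y\text{ agrees with }\s^{j_l}x^l\text{ on }I_l-j_l\},\\
G_l&:=\s^{j_l-f_l(j_{l-1})}F_l.
\end{align*}
By (L), $G_l(U_{l-1})\subseteq U_l$. Since $I_{l-1}-j_{l-1}$ contains
$[-K,K]$, $G_l$ is one-to-one on $U_{l-1}$. The block of $x^m$ on $I_m$
contains the block of $x^0$ on $I_0$, so $\s^i(U_m)\subseteq U_0$ for
some~$i$. Therefore the rule $G:=\s^iG_m\cdots G_1$ is one-to-one on $U_0$
and
$$G(U_0)\subseteq\s^i(U_m)\subseteq U_0.$$
By the Nesting Lemma these three sets are equal. So a short block forces a
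block longer than $R$, contrary to the choice of $R$. This proves the
claim.

The image of a tracked interval $I$ is a union of at most three tracked
intervals. Indeed, if $I$ has length at most $2K$, its image is short.
Otherwise its image consists of the image of the core and two intervals of
length at most $K^2$. So after $t$ steps the image of $[0,1)$ is a union
of at most $3^t$ tracked intervals, and has length at most $3^tR$.

\smallskip

(2) Let $\Lambda(t)$ be the largest value of $F_x(1)$, where $x\in X$ and
$F$ is a product of at most $t$ members of $\FF$. Fix $T$ and apply (1) to
the set $\GG$ of products of at most $T$ members of $\FF$. This gives a
constant $R_T$ with
$$\Lambda(t)\le 3^{\lceil t/T\rceil}R_T\qquad\text{for all }t.$$
Since $T$ is arbitrary, $\log\Lambda(t)/t\to0$.

\smallskip

(3) It remains to bound $\rho(t)$ by a polynomial in $t$ and $\Lambda(t)$.
Let $K:=\rho(1)$ and fix $t$. Let $F=F''F'$ be a product of at most $t$
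members of $\FF$, with $F''\in\FF$. Then
$$e_F(x)=e_{F'}(x)+(\bar F')_{F'(x)}\bigl(e_{F''}(F'(x))\bigr),$$
and the last term lies between $0$ and $K\Lambda(t)$. By induction on the
number of factors, $0\le e_F<D:=tK\Lambda(t)+1$. If $F_x(i)=0$, then
$(\bar FF)_x(i)=0$, and so $i<D$ by (E). Thus all these products satisfy
(ii) with $r=D$.

Suppose that $F'$ satisfies (iii) with constant $r'$. The block by which
$F$ replaces $x_0$ is determined by the block by which $F'$ replaces $x_0$
and the $K$ letters of $F'(x)$ on each side of it. By (ii), these letters
come from places in $[-KD,KD]$. So $F$ satisfies (iii) with constant
$r'+KD$. By induction, $\rho(t)\le tKD$.
\end{proof}

\section*{Mapping Class Groups}

In this section we prove the two results stated in the introduction. We
begin with the one that gives virtually cyclic groups, since it needs only
the Nesting Lemma.

A ray $z$ is {\em left special\/} if $az$ is a ray for at least two
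letters $a$. Left special blocks are defined in the same way. Since $X$ is
infinite, it has left special blocks of every length, and hence at least
one left special ray.

\begin{FBT}
Suppose that $X$ has only finitely many left special rays. If $X$ is not
substitutive, then $\MM(X)$ is finite. In any case $\MM(X)$ is virtually
cyclic.
\end{FBT}

\begin{proof}
By (B) we may assume that $X$ is not substitutive.

\smallskip

(1) Call an orbit {\em singular\/} if it contains a point whose ray is
left special. The points with a given ray $z$ correspond to the infinite
paths in the tree of rays $wz$, $w$ a block. Different vertices of this
tree are different rays, because $z$ is not eventually periodic. So the
tree branches only finitely often, and has finitely many infinite paths.
Hence the set of singular orbits is finite and nonempty.

If two different points agree on $[0,\infty)$, they lie on different
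orbits. By (L), a rule takes these orbits to two different orbits that
again contain points agreeing on $[0,\infty)$. So $\MM(X)$ permutes the
singular orbits, and it suffices to show that an element $g$ that fixes an
orbit is the identity.

Choose $x$ on the fixed orbit so that none of the rays $x[n,\infty)$,
$n\ge1$, is left special. A point that agrees with $x$ on some
$[a,\infty)$ then agrees with $x$ on $[0,\infty)$. By compactness, for
each $a\ge0$ there is $b(a)>a$ such that every point that agrees with $x$
on $[a,b(a))$ agrees with $x$ on $[0,b(a))$.

Take a basic rule $F_0$ for $g$, and follow $F_0$ and $\bar F_0$ by powers
of $\s$ to get rules $F$ for $g$ and $F^*$ for $g^{-1}$ that fix $x$. Put
$f:=F_x$ and $f^*:=F^*_x$. The rule $F^*F$ moves every point a bounded
distance along its orbit, so $f^*(f(n))-n$ is bounded.

\smallskip

(2) Suppose that $f(n)-n$ is unbounded above for $n\ge0$. Choose $r$ so
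that $F$ has size at most $r$ and is one-to-one on every set of points
that agree on $[-r,r]$. Choose $k>r$ with $f(k)\ge k+r$ and
$f(k)\ge b(f(r))$. Let $U$ be the set of points that agree with $x$ on
$[0,k+r)$, and let
$$G:=\s^{-f(r)}F\s^r.$$
Then $G$ fixes $x$ and is one-to-one on $U$. If $y\in U$, then by (L),
$G(y)$ agrees with $x$ on $[f(r),f(k))$, and therefore on $[0,f(k))$. Thus
$G(U)\subseteq U$. By the Nesting Lemma, $G$ is an automorphism of the
minimal system $(U,\s_U)$. It has a fixed point, so it is the identity on
$U$, and $g=1$. The same argument applies if $f^*(n)-n$ is unbounded above
for $n\ge0$.

\smallskip

(3) Otherwise both differences are bounded above for $n\ge0$. Since
$f^*(f(n))-n$ is bounded, the sums
$$f(n)-n=\sum_{i=0}^{n-1}\bigl(c(\s^ix)-1\bigr),\qquad n\ge0,$$
are bounded, where $c(y):=F_y(1)$. By the Gottschalk--Hedlund theorem
\cite{GH}, $c-1=\beta-\beta\circ\s$ for a continuous function $\beta$. By
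minimality $\beta$ is constant modulo~1, so we may take it to be
integer-valued. The continuous map $y\mapsto\s^{\beta(y)}F(y)$ commutes
with $\s$ and agrees with a power of $\s$ at $x$. So it is that power of
$\s$, and again $g=1$.
\end{proof}

\noindent {\bf Remark.} The action on singular orbits was used for
automorphisms by S.~Donoso, F.~Durand, A.~Maass, and S.~Petite
\cite{DDMP}, and for mapping classes by Schmieding and Yang \cite{SY}, who
also use the argument of~(3). The new step is~(2).

\begin{PCT}
Suppose that for some $d$, $p(N)\le N^d$ for infinitely many $N$. Then
\newline\noindent (a) $\MM(X)$ is amenable,
\newline\noindent (b) every finitely generated, torsion-free subgroup of
$\MM(X)$ has subexponential growth.
\end{PCT}

\begin{proof}
By (B) we may again assume that $X$ is not substitutive. Let
$S\subseteq\MM(X)$ be finite, symmetric, and contain the identity, and let
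$\Gamma$ be the group it generates. Let $\FF$ be a finite set of basic
rules, closed under $F\mapsto\bar F$, that represents $S$, and let
$\rho(\cdot)$ be as in the Stretching Theorem.

\smallskip

(1) We choose a block with forced surroundings. Fix $\varepsilon>0$, let
$N$ be large with $p(N)\le N^d$, and put
$$t:=\lceil\varepsilon^{-1}\log N\rceil,\qquad \rho:=\rho(2t),\qquad
m:=3\rho^2.$$
By the Stretching Theorem, $m=N^{o(1)}$ as $N\to\infty$. The sequence
$p(1),p(1+2m),p(1+4m),\dots$ cannot double at each of its first
$\lfloor d\log_2N\rfloor+1$ steps, since the lengths involved are less
than~$N$. So there is $n=N^{o(1)}$ with $p(n+2m)<2p(n)$. Hence some
$n$-block $u$ has only one extension by $m$ letters on each side. Let
$$U:=\{x\in X:x[0,n)=u\},$$
and fix $x^0\in U$. All points of $U$ agree on $[-m,n+m)$.

Every return time to $U$ is greater than $m$. For if $x$ and $\s^ix$ were
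in $U$ with $0<i\le m$, then $\s^i(U)\subseteq U$, and the ray of $x$
would have period~$i$.

Partition $U$ into finitely many cells according to the return block. An
automorphism of $(U,\s_U)$ that maps every cell to itself is the identity.
So the automorphisms that permute the cells form a finite group. Let $H$
be the intersection of $\Gamma$ with the image of this group in $\MM(X)$.

\smallskip

(2) We show that $S^t$ meets at most $N^{d+2}$ left cosets of $H$. For
$g\in S^t$, choose a product $F^g$ of at most $t$ members of $\FF$ that
represents $g$, and put
$$J_g:=\bigl[F^g_{x^0}(-m+\rho),\,F^g_{x^0}(n+m-\rho)\bigr).$$
By (L), all points of $F^g(U)$ agree on $J_g$. The {\em signature\/} of
$g$ is the interval $J_g$ together with this common block. The interval
contains~0, and its length is at most $\rho(n+2m)$, which is less than $N$
for large~$N$. So there are at most $N^2p(N)\le N^{d+2}$ signatures. It
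suffices to show that if $g$ and $h$ have the same signature, then
$h^{-1}g\in H$.

Put $F:=F^h$, $e:=e_F(x^0)$, and
$$G:=\s^{-e}\bar FF^g.$$
This is a rule for $h^{-1}g$. Let $m':=m-\rho-\rho^2\ge\rho$, and let
$$a:=F_{x^0}(-m'),\qquad b:=F_{x^0}(n+m').$$
By (ii), $[a-\rho,b+\rho)\subseteq J_h$. If $x\in U$, then $F^g(x)$ agrees
with $F(x^0)$ on $J_h$. By (L), applied to $\bar F$, the points
$\bar FF^g(x)$ and $\bar FF(x^0)=\s^ex^0$ agree on
$$\bigl[(\bar FF)_{x^0}(-m'),\,(\bar FF)_{x^0}(n+m')\bigr).$$
By (E), this says that $G(x)$ and $x^0$ agree on
$$\bigl[-m'+e_F(\s^{-m'}x^0),\ n+m'+e_F(\s^{n+m'}x^0)\bigr).$$
Since $0\le e_F\le\rho\le m'$, this interval contains $[0,n)$. Thus
$G(U)\subseteq U$.

The rule $\bar FF^g$ has size at most $\rho$, so $G_x(\rho)\ge1$ for
every~$x$. Two points with the same image under $G$ therefore lie on one
orbit, less than $\rho$ apart. Since return times to $U$ exceed $m$, $G$
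is one-to-one on $U$. By the Nesting Lemma, $G$ is an automorphism of
$(U,\s_U)$.

The block by which $G$ replaces $x_0$ begins $e\le\rho$ places to the left
of the block by which $\bar FF^g$ replaces $x_0$, and has the same length.
The extra letters come from places in $[-\rho^2,0)$. So $G$ satisfies
(iii) with constant $\rho+\rho^2\le m$. Now let $x\in U$ have return time
$k$. Its return block $x[0,k)$ determines $x[-m,k+m)$, because $x$ and
$\s^kx$ are both in $U$. By (L), it also determines $G(x)[0,G_x(k))$,
which is the return block of $G(x)$. So $G$ maps cells into cells. Being a
bijection of $U$, it permutes the finitely many cells. Hence
$h^{-1}g\in H$.

\smallskip

(3) The finite sets $B_j:=S^jH$ increase with $j$, and $SB_j=B_{j+1}$.
By~(2),
$$|B_t|\le N^{d+2}|B_0|\le \exp\bigl((d+2)\varepsilon t\bigr)\,|B_0|.$$
So for some $j<t$,
$$|SB_j|\le \exp\bigl((d+2)\varepsilon\bigr)\,|B_j|.$$
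Since $S$ and $\varepsilon$ are arbitrary, $\MM(X)$ satisfies F\o lner's
condition. This proves~(a). If $\Gamma$ is torsion-free, then $H$ is
trivial, and $|S^t|\le\exp((d+2)\varepsilon t)$ for arbitrarily large $t$.
Since $\log|S^t|/t$ converges, this proves~(b).
\end{proof}

\noindent {\bf Remark.} Covering a ball by cosets of a finite group, by
means of a block with forced surroundings, is the method of Cyr and Kra
\cite{CK}. For automorphisms $\rho(t)$ grows at most linearly, and they
can allow complexity $\exp(o(n^\beta))$ with $\beta<1/2$. For mapping
classes the Stretching Theorem takes the place of this linear bound. We do
not know whether $\MM(X)$ is amenable for all minimal sets of zero
entropy.

\medskip

We close the section with two classes of minimal sets to which the Finite
Branching Theorem applies.

\begin{LCC}
If $\liminf p(n)/n<\infty$, then $\MM(X)$ is virtually cyclic. It is
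infinite if and only if $X$ is substitutive.
\end{LCC}

\begin{proof}
There are at most $p(n+1)-p(n)$ left special $n$-blocks, and this
difference is bounded along a subsequence. The initial blocks of a left
special ray are left special, so there are finitely many such rays.
\end{proof}

\begin{FRC}
Suppose that there is $K$ such that for every $n$, there are $K$ blocks,
each of length at least $n$, of which every point of $X$ is a
concatenation. Then $\MM(X)$ is virtually cyclic. It is infinite if and
only if $X$ is substitutive. In particular this holds if $X$ has finite
topological rank.
\end{FRC}

\begin{proof}
We use the following theorem of B.~Espinoza and A.~Maass \cite{EM}, with
left and right exchanged. Given $K$ blocks of length at least $n$,
consider the pairs $x,x'$ of concatenations of these blocks that agree on
$[0,\infty)$ and differ at place $-1$. The number of blocks $x[0,n)$ that
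arise is bounded in terms of $K$ alone. Letting $n\to\infty$, we see that
$X$ has finitely many left special rays. If $X$ has finite topological
rank, the required blocks are the names of the towers in a
Bratteli--Vershik model with a bounded number of vertices on each level.
\end{proof}

\noindent {\bf Remark.} The closest earlier results on the question of
Boyle and Chuysurichay are those of Schmieding and Yang \cite{SY}. Besides
(B), they proved that $\MM(X)$ is virtually abelian if
$\liminf p(n)/n<\infty$ and the dimension group of $X$ has no nonzero
infinitesimals. The Linear Complexity Corollary removes the second
hypothesis and strengthens the conclusion. No superlinear bound on the
complexity would suffice. R.~Pavlov and S.~Schmieding
\cite[Theorem~1.5]{PaS} showed that every countable, locally finite group
is the automorphism group, modulo the shift, of a minimal set whose
complexity is as close to linear as one likes.

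\section*{Topological Conjugacy in Zero Entropy}

In this section we apply blocks with forced surroundings to conjugacies
between different minimal sets. Fix an alphabet, and let $\mathcal Z$ be
the set of infinite symbolic minimal sets of zero entropy on it. This is a
Borel subset of the space of subshifts, and topological conjugacy is a
Borel equivalence relation on it with countable classes. Such a relation
is {\em amenable\/} if there are probability measures $\lambda^n_X$ on the
class of $X$, with $\lambda^n_X(Y)$ Borel in $(X,Y)$, such that
$\|\lambda^n_X-\lambda^n_Y\|_1\to0$ whenever $X$ and $Y$ are equivalent.
It is {\em hyperfinite\/} if it is an increasing union of Borel
equivalence relations with finite classes.

For a block $u$ of $X$, let $[u]$ be the set of points of $X$ in which $u$
appears at place~0. Say that $(X,u)$ and $(Y,v)$ have {\em the same
pattern\/} if there is a length-preserving bijection from the return
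blocks of $[u]$ to those of $[v]$ that, applied block by block, maps $[u]$
onto $[v]$. In that case $X$ and $Y$ are towers of the same height over
conjugate systems, and so are topologically conjugate. This is the kind of
description by which the Toeplitz minimal set is characterized in
\cite{CKL}.

\begin{theorem}
Topological conjugacy on $\mathcal Z$ is amenable. Hence for every Borel
probability measure on $\mathcal Z$, it is hyperfinite on a Borel set of
full measure.
\end{theorem}

\begin{proof}
The second statement follows from the first by the theorem of Connes,
Feldman, and Weiss \cite{CFW}.

\smallskip

(1) Let $\Phi(X,u)$ be the set of $Y\in\mathcal Z$ such that some $(Y,v)$
has the same pattern as $(X,u)$. It contains $X$ and lies in the conjugacy
class of~$X$. It is finite, since $Y$ is determined by a choice of
finitely many blocks of prescribed lengths. Pairs with the same pattern
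give the same set. Let $\nu_{X,u}$ be the uniform probability measure on
$\Phi(X,u)$, and put
$$\mu^l_X:=\frac1{p_X(l)}\sum_{u}\nu_{X,u},\qquad
\lambda^n_X:=\frac1n\sum_{l=1}^n\mu^l_X,$$
where $u$ runs over the $l$-blocks of $X$.

Blocks $w_1,\dots,w_k$ occur as consecutive return blocks of $[u]$ if and
only if $w_1\dots w_ku$ is a block of $X$ in which $u$ appears exactly at
the start of each $w_i$ and at the end. So the condition $Y\in\Phi(X,u)$
is Borel. Since its sections are finite, $\lambda^n_X(Y)$ is Borel.

\smallskip

(2) Let $\psi:X\to Y$ be a topological conjugacy such that $\psi$ and
$\psi^{-1}$ have local rules with memory and anticipation $r$. Let $l>2r$.
Call an $l$-block $u$ of $X$ {\em good\/} if its central $(l-2r)$-block
has only one extension by $3r$ letters on each side. There are at least
$2p_X(l-2r)-p_X(l+4r)$ good blocks.

Let $u$ be good. The points of $[u]$ agree on $[-2r,l+2r)$, so their
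images agree on $[-r,l+r)$. Let $v$ be the common block of the images on
$[0,l)$. If $y\in[v]$, then $\psi^{-1}(y)$ agrees with $u$ on $[r,l-r)$,
and so lies in $[u]$. Thus $\psi([u])=[v]$. In particular, different good
blocks $u$ give different blocks $v$, and both $u$ and $v$ force $r$
letters on each side. It follows that if $x\in[u]$ has return time $k$,
then $x[0,k)$ determines $x[-r,k+r)$, and hence determines the return
block $\psi(x)[0,k)$. The same holds for $\psi^{-1}$. So $(X,u)$ and
$(Y,v)$ have the same pattern, and $\nu_{X,u}=\nu_{Y,v}$.

\smallskip

(3) Since $p_X(l)$ and $p_Y(l)$ are at most $p_X(l+4r)$, both $\mu^l_X$
and $\mu^l_Y$ dominate
$$\frac1{p_X(l+4r)}\sum_{u\text{ good}}\nu_{X,u}.$$
This measure has mass at least $2/q_l-1$, where
$q_l:=p_X(l+4r)/p_X(l-2r)$. Therefore
$$\|\mu^l_X-\mu^l_Y\|_1\le4(1-1/q_l)\le4\log q_l.$$
The sum of these bounds telescopes, and each $l\le2r$ contributes at
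most~2. Hence
$$\|\lambda^n_X-\lambda^n_Y\|_1\le\frac{4r+24r\log p_X(n+4r)}{n},$$
which tends to 0 because $X$ has zero entropy.
\end{proof}

\noindent {\bf Remark.} S.~Gao, S.~Jackson, and B.~Seward \cite{GJS} asked
for the complexity of topological conjugacy of symbolic minimal sets, and
M.~Sabok and T.~Tsankov \cite{SaT} asked whether it is hyperfinite on
Toeplitz minimal sets. Sabok and Tsankov proved amenability for Toeplitz
minimal sets with separated holes, also by averaging over finite sets of
recodings. Hyperfiniteness is known for Toeplitz minimal sets with growing
blocks \cite{Ka}, of generalized Oxtoby type \cite{DP}, or of rank two
\cite{GLPS}. The count of good blocks is of the kind used by J.~Frisch and
O.~Tamuz \cite{FT} to construct measures invariant under all
automorphisms. Our theorem assumes no Toeplitz structure, and it includes
all regular Toeplitz minimal sets. It does not settle the question of
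Sabok and Tsankov, since it leaves out positive entropy and gives
hyperfiniteness only almost everywhere.

\begin{thebibliography}{DDMP}

\bibitem[BC]{BC} M. Boyle and S. Chuysurichay, {\em The mapping class
group of a shift of finite type}, J. Mod. Dyn. {\bf 13} (2018), 115--145.

\bibitem[BCE]{BCE} M. Boyle, T. M. Carlsen, and S. Eilers, {\em Flow
equivalence and isotopy for subshifts}, Dyn. Syst. {\bf 32} (2017),
305--325.

\bibitem[CFW]{CFW} A. Connes, J. Feldman, and B. Weiss, {\em An amenable
equivalence relation is generated by a single transformation}, Ergodic
Theory Dynam. Systems {\bf 1} (1981), 431--450.

\bibitem[CKL]{CKL} E. M. Coven, M. Keane, and M. LeMasurier, {\em A
characterization of the Morse minimal set up to topological conjugacy},
Ergodic Theory Dynam. Systems {\bf 28} (2008), 1443--1451.

\bibitem[CK]{CK} V. Cyr and B. Kra, {\em The automorphism group of a
minimal shift of stretched exponential growth}, J. Mod. Dyn. {\bf 10}
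(2016), 483--495.

\bibitem[DP]{DP} K. Deka and B. Peng, {\em Generalized Oxtoby subshifts
and hyperfiniteness}, arXiv:2502.14978.

\bibitem[DDMP]{DDMP} S. Donoso, F. Durand, A. Maass, and S. Petite,
{\em On automorphism groups of low complexity subshifts}, Ergodic Theory
Dynam. Systems {\bf 36} (2016), 64--95.

\bibitem[Du]{Du} F. Durand, {\em A characterization of substitutive
sequences using return words}, Discrete Math. {\bf 179} (1998), 89--101.

\bibitem[DOP]{DOP} F. Durand, N. Ormes, and S. Petite, {\em Self-induced
systems}, J. Anal. Math. {\bf 135} (2018), 725--756.

\bibitem[EM]{EM} B. Espinoza and A. Maass, {\em On the automorphism group
of minimal $S$-adic subshifts of finite alphabet rank}, Ergodic Theory
Dynam. Systems {\bf 42} (2022).

\bibitem[FT]{FT} J. Frisch and O. Tamuz, {\em Characteristic measures of
symbolic dynamical systems}, arXiv:1908.02930.

\bibitem[GJS]{GJS} S. Gao, S. Jackson, and B. Seward, {\em Group colorings
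and Bernoulli subflows}, Mem. Amer. Math. Soc. {\bf 241} (2016), no.~1141.

\bibitem[GLPS]{GLPS} S. Gao, R. Li, B. Peng, and Y. Sun, {\em Toeplitz
subshifts of finite rank}, arXiv:2504.05582.

\bibitem[GH]{GH} W. H. Gottschalk and G. A. Hedlund, {\em Topological
Dynamics}, Amer. Math. Soc. Colloq. Publ., vol.~36, 1955.

\bibitem[Ka]{Ka} B. Kaya, {\em The complexity of the topological conjugacy
problem for Toeplitz subshifts}, arXiv:1602.08179.

\bibitem[PS75]{PS75} W. Parry and D. Sullivan, {\em A topological
invariant of flows on $1$-dimensional spaces}, Topology {\bf 14} (1975),
297--299.

\bibitem[PaS]{PaS} R. Pavlov and S. Schmieding, {\em Local finiteness and
automorphism groups of low complexity subshifts}, arXiv:2107.06062.

\bibitem[SaT]{SaT} M. Sabok and T. Tsankov, {\em On the complexity of
topological conjugacy of Toeplitz subshifts}, arXiv:1506.07671.

\bibitem[SY]{SY} S. Schmieding and K. Yang, {\em The mapping class group
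of a minimal subshift}, arXiv:1810.08847.

\end{thebibliography}

\end{document}
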